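\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\Zp}{\mathbb Z[\frac1p]}
\newcommand{\us}{{\underline\sigma}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
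\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hochschild homology of $p$-adic groups]{Hochschild homology of $p$-adic groups: induction map and freeness of the cocenter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field of any characteristic, with residue characteristic $p$. He's induction map identifies each Newton component of the cocenter of the Hecke algebra of $G$ with a Newton component for a Levi subgroup.

We extend this isomorphism to Hochschild homology in every degree, over any commutative ring in which $p$ is invertible, and we show that it is an isomorphism at each depth. We also prove that the cocenter is a free $\mathbb Z[1/p]$-module. It follows that He's map is the restriction of the categorical induction map, and we bound the Newton components that the latter can reach.
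\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Throughout, $F$ is a nonarchimedean local field with residue characteristic $p$, and $G$ is the group of $F$-points of a connected reductive group $\BG$. Nothing is assumed about $p$ or about the characteristic of $F$. We write $H$ for the Hecke algebra of $G$ over $\Zp$ and $\bar H=H/[H,H]$ for its cocenter.

In \cite{He1}, He decomposed $G$ into Newton strata $G(v)$, indexed by dominant rational coweights, and obtained $\bar H=\bigoplus_v\bar H(G;v)$. A rational coweight $v$ determines a parabolic subgroup $P_v=M_vN_v$ and a dominant conjugate $\bar v$. For $M=M_v$, he constructed in \cite{He2} an induction map
$$\bar i_v:\bar H(M;v)\to\bar H(G;\bar v),$$
adjoint to the Jacquet functor. The 2016 preprint of \cite{He2} shows that $\bar i_v$ is surjective, and that it is bijective if $F$ has characteristic $0$. The published version proves bijectivity for all $F$. This isomorphism is the starting point of the recent determination in \cite{He3} of the kernel of the mod-$\ell$ trace map.

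\subsection{} These results leave several questions open.

The cocenter is the degree $0$ part of Hochschild homology, and one wants the isomorphism in all degrees. One also wants it for the unital Hecke algebras $H(G,\CI_n)$, where $\CI_n$ is the $n$-th congruence subgroup of an Iwahori subgroup. The construction of \cite{He2} sends level $n$ to level $n+n'$, with $n'$ depending on $v$ (see \cite[Remark 3.2]{He2}).

The hypothesis on $F$ in the preprint came from the freeness of $\bar H$, which is quoted there from Vign\'eras \cite{Vi} in characteristic $0$ and is left open otherwise. Lastly, there is a categorical induction map \cite{Da1}, defined on all of $\bar H(M)$, and \cite[\S0.3]{He2} asks how it behaves with respect to the Newton decomposition.

\subsection{} Fix a commutative $\Zp$-algebra $R$, and let $HH_i(G)$ be the $i$-th Hochschild homology of $H_R=H\otimes R$ over $R$. It is the direct sum of Newton components $HH_i(G;v)$. For a real number $r>0$, let $H_R^r$ be the direct factor of $H_R$ of depth at most $r$. We put
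$$HH_i^r(G)=HH_i(H^r_R),\qquad HH_i^r(G;v)=HH_i^r(G)\cap HH_i(G;v).$$
If $r$ is slightly smaller than a positive integer $n$, then $HH_i^r(G)=HH_i(H_R(G,\CI_n))$.

The definition of $\bar i_v$ in \cite{He2} contains the factor $\delta_{P_v}^{-1/2}$, which is constant on $M(v)$. We omit it, so that no square root of $p$ is needed.

\begin{theoremA}\label{A}
Let $v$ be a rational coweight, $M=M_v$ and $i\ge0$.

(1) [Theorem \ref{map}] There is an isomorphism $\bar i_v:HH_i(M;v)\to HH_i(G;\bar v)$, which for $i=0$ is the map of \cite{He2}.

(2) [Theorem \ref{depth}] For every $r>0$, it restricts to an isomorphism
$$HH_i^r(M;v)\xrightarrow{\ \sim\ }HH_i^r(G;\bar v).$$

(3) [Corollary \ref{level}] For every $n\ge1$, it identifies the $v$-component of $HH_i(H_R(M,M\cap\CI_n))$ with the $\bar v$-component of $HH_i(H_R(G,\CI_n))$.
\end{theoremA}

Cutting off a function by a Newton stratum does not preserve its depth. Nevertheless $HH_i^r(G)$ is the sum of its Newton components. This gives a Bernstein--Lusztig presentation, in the sense of \cite[Theorem C]{He2}, in all degrees and at all depths.

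\begin{theoremA}[Theorem \ref{depth}]\label{B}
For all $i\ge0$ and $r>0$,
$$HH_i^r(G)=\bigoplus_{v\text{ dominant}}\bar i_v\bigl(HH_i^r(M_v;v)\bigr).$$
If $R$ is noetherian, each summand is a finitely generated $R$-module.
\end{theoremA}

For $i=0$ the finiteness statement is Howe's conjecture, in the form proved in \cite{He1}.

\subsection{} We then return to degree $0$.

\begin{theoremA}[Theorem \ref{free}]\label{C}
The cocenter $\bar H$ is a free $\Zp$-module. The same holds for the cocenter of $H(G,\CI_n)$, for every $n\ge1$.
\end{theoremA}

In particular $\bar H\to\bar H_\BC$ is injective. This injectivity is stated in \cite[\S2]{CH}, but the argument in the preprint cited uses only the flatness of $\BC$ over $\Zp$, which does not exclude torsion.

By second adjointness over $\Zp$, proved by Dat, Helm, Kurinczuk and Moss \cite{DHKM}, every parabolic subgroup $P=MN$ gives a categorical induction map $\bar i_P:\bar H(M)\to\bar H$. For a semistandard Levi subgroup $L$, let $v_L$ be the orthogonal projection of $v$ to the space of coweights central in $L$.

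\begin{theoremA}[Theorem \ref{whole}]\label{D}
Let $P=MN$ be a semistandard parabolic subgroup and $v$ any rational coweight.

(1) If $P=P_v$, then $\bar i_P=\bar i_v$ on $\bar H(M;v)$.

(2) In general $\bar i_P(\bar H(M;v))\subset\sum_L\bar H(G;\overline{v_L})$, where $L$ runs over the semistandard Levi subgroups of $G$.

(3) If $\langle a,v\rangle\ge0$ for all roots $a$ in $N$, then $\bar i_P(\bar H(M;v))\subset\bar H(G;\bar v)$.
\end{theoremA}

The hypothesis in (3) cannot be dropped (Example \ref{sl2}). Theorem \ref{C} has no analogue in positive degree: for $G=F^\times$ with residue field $\mathbb F_q$, the module $HH_1(H)$ contains $H/(q-1)H$. We do not know whether Theorem \ref{D} (1) extends to positive degree.

\subsection{} Let us indicate the earlier work on which we build.

Over $\BC$, Blanc and Brylinski \cite{BB} expressed $HH_*(G)$ as group homology. Higson and Nistor \cite{HN} and Schneider \cite{Sc} studied it by means of the building, and Solleveld \cite{So} computed it spectrally. The Levi subgroup attached to an element of $G$ goes back to Deligne \cite{De} and Casselman \cite{Ca}. Theorem \ref{A} (1) follows quickly from this idea and Shapiro's lemma. The main work lies in part (2).

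The displacement function was used by Barbasch and Moy \cite{BM} to prove Howe's conjecture. Li, Nadler and Yun \cite{LNY} used a Morse-theoretic argument to obtain a Newton decomposition of the cocenter of the affine Hecke category. Our resolution is of the kind introduced by Schneider and Stuhler \cite{SS} and developed in \cite{MS,BKV,BS}. The splitting by depth over $\Zp$ is in \cite[Appendix]{Da2}. We include proofs of these last two results in the form that we need.

In the proof of Theorem \ref{C} we use a separation lemma for idempotents from \cite{He3}, where the relation between idempotents and $\ell$-regular elements also appears. For Brauer characters of $p$-adic groups, see \cite{Da3}.

\subsection{} The paper is organized as follows. In \S\ref{s2} we show that $G(\bar v)\cong G\times^MM(v)$ and define $\bar i_v$.

In \S\ref{s3} we resolve $H^r_R$ by a complex of functions on pairs $(x,g)$, where $x$ lies in the building and $g\in G$. We filter it by the distance from $x$ to $gx$, and show that only the points of minimal displacement contribute to homology. An element of $M(v)$ need not be positive with respect to $\CI_n$, and this causes the loss of level in \cite{He2}. It is, however, positive with respect to all Moy--Prasad subgroups at a point of minimal displacement. This gives Theorems \ref{A} and \ref{B} in \S\ref{s4}.

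Theorem \ref{C} is proved in \S\ref{s5} by descent to centralizers of elements of $\ell$-power order. Theorem \ref{D} is deduced in \S\ref{s6}. Only these last two sections depend on \cite{DHKM}.

\section{Preliminary}

\subsection{}\label{building} Let $A$ be a maximal split torus, $Z$ its centralizer and $W_0$ the relative Weyl group. We give $V=X_*(A)\otimes\BR$ a $W_0$-invariant inner product and choose a dominant chamber $V_+$. For $v\in V$, the roots of $M_v$ are those vanishing on $v$, and the roots of $N_v$ are those positive on $v$. We put $N_v^-=N_{-v}$. A parabolic or Levi subgroup is semistandard if it contains $Z$.

Let $\sB$ be the extended building, $d$ its metric and $\sA$ the apartment of $A$. For $\lambda\in X_*(A)$ and a uniformizer $\varpi$, the element $\lambda(\varpi)$ acts on $\sA$ as translation by $-\lambda$. We use the following standard facts \cite{BT,KP}.

(a) The space $\sB$ is locally compact and CAT(0), and $G$ acts on it properly, cocompactly and isometrically. Every geodesic segment or line lies in a $G$-translate of $\sA$.

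(b) Let $v\neq0$ and $M=M_v$. The stabilizer of the point at infinity in the direction $v$ is $P_v$. The set $\sB_M=M\sA$ is the extended building of $M$, and the translations of $\sA$ by $\BR v$ extend $M$-equivariantly to $\sB_M$. The lines in $\sB$ with ends in the directions $\pm v$ are the lines $x+\BR v$ with $x\in\sB_M$.

\subsection{}\label{MP} For $x\in\sB$ and $s>0$, let $G_{x,s}\supset G_{x,s+}$ be the Moy--Prasad subgroups \cite{MP,KP}. They are open and pro-$p$. For fixed $x$ they form a neighborhood basis of $1$, with a discrete set of jumps. We have $gG_{x,s}g^{-1}=G_{gx,s}$. If $x\in\sA$, then $G_{x,s}$ is generated by $Z_s$ and the affine root subgroups $U_\psi$ with $\psi(x)\ge s$. Moreover:

(a) The quotient $G_{x,s}/G_{x,s+}$ is abelian, and $G_{x,s}$ fixes pointwise every facet whose closure contains $x$.

(b) Let $M=M_v$ and $x\in\sB_M$. Then $G_{x,s}$ is the product, in any order, of $G_{x,s}\cap N_v$, $G_{x,s}\cap M=M_{x,s}$ and $G_{x,s}\cap N_v^-$. If $x\in\sA$, the first factor is generated by the $U_\psi\subset N_v$ with $\psi(x)\ge s$, and similarly for the third. So when $x$ moves in the direction $v$, the first factor grows, the second is constant and the third shrinks. The same holds for $G_{x,s+}$, with strict inequalities.

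As in \cite{He2}, we normalize the valuation so that $\psi\pm1$ is an affine root whenever $\psi$ is, and we put $\CI_n=G_{b,n}$ for a point $b\in\sA$ over the barycenter of an alcove.

\subsection{}\label{homology} All Haar measures are normalized so that open pro-$p$ subgroups have volume in $p^{\mathbb Z}$. For a pro-$p$ subgroup $K$, let $e_K$ be its Haar probability measure. Products of functions, measures and group elements are convolutions. Until the end of \S\ref{s4}, functions take values in $R$.

Let $H_*(G,-)$ be the left derived functors of coinvariants on smooth representations over $R$. We apply them also to complexes in nonnegative degrees. Let $\ind$ denote compact induction. We recall three facts.

(a) $HH_*(H_R)=H_*(G,H_R)$, where $G$ acts by conjugation. The same holds for a direct factor of the algebra $H_R$.

Indeed, $HH_0(H_R,E)=E_G$ for every smooth bimodule $E$, and the projective bimodules $R[G/K\times G/K]$, with $K$ open and pro-$p$, are projective for the diagonal action. Compare \cite{BB}.

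(b) (Shapiro's lemma) If $L\subset G$ is closed and unimodular, then $H_*(G,\ind_L^GE)\cong H_*(L,E)$, naturally in $E$. In degree $0$ this is integration over $G/L$.

The passage to higher degrees uses that $\ind_L^G$ is exact and takes $R[L/K_L]$, with $K_L$ open and pro-$p$ in $L$, to a filtered union of projectives.

(c) If $K$ is an open normal pro-$p$ subgroup of $L$, then $E\mapsto E_K\cong E^K$ is exact and $H_*(L,E)=H_*(L/K,E_K)$.

\subsection{}\label{cells} Fix $r>0$. Put
$$K_x=G_{x,r+},\qquad J_x=G_{x,r},\qquad e_x=e_{K_x},\qquad H_R^r=\sum_{x\in\sB}e_xH_R.$$
Since $ge_x=e_{gx}g$, the last space is a two-sided ideal. If $y\in[x,z]$, then \S\ref{MP} (b) gives $K_y=(K_y\cap K_x)(K_y\cap K_z)$. Hence
\[\tag{a} e_xe_ye_z=e_xe_z\qquad\text{for }y\in[x,z].\]

Choose a locally finite, $N_G(A)$-stable hyperplane arrangement in $\sA$ that has bounded faces and contains the hyperplanes $\psi=0$ and $\psi=r$ for all affine roots $\psi$. The $G$-translates of its faces partition $\sB$ into relatively open convex polytopes, which we call \emph{cells}. There are finitely many $G$-orbits of cells. We write $\tau\le\sigma$ if $\tau\subset\bar\sigma$. The star $\st(\tau)=\bigcup_{\sigma\ge\tau}\sigma$ is open and consists of finitely many cells. The groups $K_x$, $J_x$ depend only on the cell $\sigma$ of $x$, and we write $K_\sigma$, $J_\sigma$, $e_\sigma$. By \S\ref{MP},

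(b) $K_\tau\subset K_\sigma\subset J_\sigma\subset J_\tau$ for $\tau\le\sigma$, and $J_\tau$ fixes $\st(\tau)$ pointwise.

\subsection{}\label{newton} For $g\in G$, the displacement function $d_g(x)=d(x,gx)$ is continuous and convex. For a fixed cell $\sigma$, the function $g\mapsto\min_{\bar\sigma}d_g$ is locally constant and proper. Thus

(a) Only finitely many of the numbers $\min_{\bar\sigma}d_g$, for all $\sigma$ and $g$, lie in any bounded interval.

In particular the set $\Min(g)$ on which $d_g$ is minimal is nonempty. If $g$ has no fixed point, then $\Min(g)$ is the union of the axes of $g$, and these are parallel \cite[II.6.8]{BH}.

Let $\vec d(x,y)\in V_+$ be the $G$-invariant vector distance, so that $\vec d(x,x+v)=\bar v$ on $\sA$. The \emph{Newton point} of $g$ is $\lim\frac1n\vec d(g^nx,x)$. It does not depend on $x$, and it equals $\vec d(gx,x)$ for $x\in\Min(g)$. For $v\in V$, let $G(v)=G(\bar v)$ be the set of elements with Newton point $\bar v$. For a semistandard Levi subgroup $L$, the definition gives $L(v)\subset G(v)$.

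These are the strata of \cite{He1,He2}. Indeed, by \cite[\S2.6]{He2}, every element of the stratum indexed there by $v$ has a conjugate $g$ with $g^n\in C\dot w^nC$ for all $n\ge1$. Here $C$ is a compact set, and $w$ is an element of the Iwahori--Weyl group with Newton point $\bar v$.

If $g'\in J_\tau gJ_\tau$, then $\vec d(g'x,x)=\vec d(gx,x)$ on $\st(\tau)$. A local minimum of a convex function is a global minimum, so

(b) If $g'\in J_\tau gJ_\tau$, then $\Min(g')\cap\st(\tau)=\Min(g)\cap\st(\tau)$. If this set is nonempty, then $g$ and $g'$ have the same Newton point.

In particular the strata are open. With $HH_*(G;v)=H_*(G,C_c^\infty(G(v)))$, we have $HH_*(G)=\bigoplus_{v\in V_+}HH_*(G;v)$.

\section{The map $\bar i_v$}\label{s2}

In this section $M=M_v$, $N=N_v$ and $N^-=N_v^-$. The stratum $M(v)$ consists of the $m\in M$ such that $mx=x-v$ for some $x\in\sB_M$. The modulus of the conjugation action of $m$ on $N$ takes a single value $\delta_v\in p^{\mathbb Z}$ on $M(v)$.

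\begin{theorem}\label{map}
(1) The map $G\times^MM(v)\to G(\bar v)$, $(h,m)\mapsto hmh^{-1}$, is a homeomorphism. Thus $C_c^\infty(G(\bar v))=\ind_M^GC_c^\infty(M(v))$.

(2) Let $\bar i_v:HH_*(M;v)\to HH_*(G;\bar v)$ be $\delta_v$ times the inverse of the resulting Shapiro isomorphism. In degree $0$ it is the map of \cite[Theorem A]{He2}, without the factor $\delta_v^{-1/2}$.
\end{theorem}

The following lemma is a variant of the argument of \cite{De} and of \cite[Proposition 2.3]{He2}. The choice of $x$ removes the need to take $s$ and $t$ large.

\begin{lemma}\label{conj}
Let $m\in M(v)$.

(1) We have $\Min(m)=\{x\in\sB_M;\ mx=x-v\}$.

(2) Let $x\in\Min(m)$ and $0<s\le t$. Put $K_M=M_{x,s+}$ and $K=K_MG_{x,t+}$. Then $mK_M=K_Mm\subset M(v)$, and $KmK$ is the union of the $K$-conjugates of $mK_M$. Moreover $\sharp(KmK/K)=\delta_v^{-1}$.
\end{lemma}

\begin{proof}
We may assume that $v\ne0$.

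(1) If $x\in\sB_M$ and $mx=x-v$, then $x+\BR v$ is an axis of $m$. Every other axis is parallel to it, so we may apply \S\ref{building} (b).

(2) We have $mG_{x,u}m^{-1}=G_{x-v,u}$ for all $u>0$. By \S\ref{MP} (b), $m$ normalizes $K_M$, conjugation by $m$ maps $G_{x,u}\cap N$ into itself, and conjugation by $m^{-1}$ maps $G_{x,u}\cap N^-$ into itself. The iterates of these two maps tend to $1$. The same holds for every $m'\in mK_M$, because $m'x=x-v$. It follows that $\sharp(KmK/K)=[K\cap N:m(K\cap N)m^{-1}]=\delta_v^{-1}$.

Let $u>t$, $U=G_{x,u}$ and $U'=G_{x,u+}$. Then $UmK_MU=(U\cap N)\,mK_M\,(U\cap N^-)$. Take an element $nm'n^-$ of this product, and write $\sim$ for conjugacy under $U$. Since $U/U'$ is abelian,
$$U'nm'n^-U'\sim U'm'n^-nU'=U'm'nn^-U'=U'(m'nm'^{-1})m'n^-U'.$$
After finitely many repetitions, the factor in $N$ lies in $U'$. In the same way,
$$U'm'n^-U'\sim U'n^-m'U'=U'm'(m'^{-1}n^-m')U'\sim\dots\sim U'm'U'.$$
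By induction on the jumps, each element of $KmK$ is $K$-conjugate to an element of $G_{x,u}mK_MG_{x,u}$, for every $u>t$. By compactness it is $K$-conjugate to an element of $mK_M$.
\end{proof}

\subsection{Proof of Theorem \ref{map}}\label{pfmap} (1) We may assume that $v\neq0$. An element of $G(\bar v)$ has a conjugate that acts on a line $x+\BR v\subset\sA$ as translation by $-v$. This conjugate fixes both ends of the line. So it lies in $P_v\cap P_{-v}=M$, and hence in $M(v)$.

If $m,m'\in M(v)$ and $hmh^{-1}=m'$, then $h$ takes an oriented axis of $m$ to one of $m'$. By Lemma \ref{conj} (1) it fixes both ends, so $h\in M$. Our map is therefore a continuous bijection. It is open by Lemma \ref{conj} (2).

(2) Use the notation of Lemma \ref{conj} (2). By (1), the preimage of $KmK$ in $G\times^MM(v)$ is $K\times^{K_M}mK_M$. So integration over $G/M$ sends the characteristic function of $KmK$ to $\mathrm{vol}(K)\,me_{K_M}$. It thus sends $e_Kme_K$, which has the same class as $me_K$, to $\delta_v\,me_{K_M}$. In the cocenters we get
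\[\tag{a}\bar i_v(me_{K_M})=me_K.\]
The elements $me_{K_M}$ span $C_c^\infty(M(v))$, and for large $t$ this is the formula of \cite{He2}. \qed

\section{Points of minimal displacement}\label{s3}

\subsection{} A \emph{flag} is a sequence of cells $\us=(\sigma_0<\dots<\sigma_k)$. A \emph{family} $\CS$ assigns to each $g\in G$ a set $\CS(g)$ of cells, in such a way that $\{g;\ \sigma\in\CS(g)\}$ is a union of $J_\tau$-double cosets whenever $\tau\le\sigma$. Put
$$C_k(\CS)=\bigoplus_{\sigma_0<\dots<\sigma_k}e_{\sigma_k}C_c^\infty\bigl(\{g;\ \sigma_0,\dots,\sigma_k\in\CS(g)\}\bigr).$$
Omitting a cell from a flag gives an inclusion of summands, by \S\ref{cells} (b). The alternating sum of these inclusions makes $C(\CS)$ a complex, with an augmentation $C_0(\CS)\to H_R^r$. If $\CS$ is \emph{invariant}, that is, if $\CS(hgh^{-1})=h\CS(g)$, then $G$ acts smoothly on $C(\CS)$ by conjugation.

Let $C$ be the complex for the family of all cells. Let $\CM(g)$ be the set of cells that meet $\Min(g)$. This is an invariant family by \S\ref{newton} (b).

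\begin{theorem}\label{morse}
(1) The complex $C$ is a resolution of $H_R^r$, and $H_R^r$ is a direct factor of the algebra $H_R$.

(2) The augmentation induces an isomorphism $H_*(G,C(\CM))\cong HH^r_*(G)$.
\end{theorem}

\subsection{} We treat both parts together, using one of the following systems of functions on $\sB$:
$$\text{(I) } h_g=d(x_0,\cdot)\text{ for a fixed }x_0\in\sB;\qquad\text{(II) } h_g=d_g.$$
In each case $h_g$ is continuous and convex, and its restriction to $\st(\tau)$ depends only on $J_\tau gJ_\tau$. The numbers $\min_{\bar\sigma}h_g$ form a sequence $0=t_0<t_1<\cdots$ without accumulation point. Let $\CM_h(g)$ be the set of cells on which $h_g$ attains its global minimum.

A pair $(\tau,\Omega)$, with $\Omega=J_\tau gJ_\tau$, is \emph{critical} if $\tau\notin\CM_h(g)$ and $t=\min_{\bar\tau}h_g$ is attained at a point of $\tau$.

The idempotents $e_\sigma$ with $\sigma\ge\tau$ commute, since $J_\tau/K_\tau$ is abelian. Let $E_\tau\subset H$ be the set of atoms of the Boolean algebra with unit $e_\tau$ that they generate. So $e_\tau=\sum_{\eta\in E_\tau}\eta$, and $\eta e_\sigma$ is $0$ or $\eta$. For a critical pair and $\eta\in E_\tau$, we define a finite poset and a complex by
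\begin{gather*}
\Delta_\eta=\{\sigma>\tau;\ \sigma\text{ meets }\{h_g\le t\},\ \eta e_\sigma=\eta\},\\
C_{\tau,\Omega}=\bigoplus_{\eta\in E_\tau}\tilde C_{*-1}(\Delta_\eta)\otimes\eta C^\infty(\Omega).
\end{gather*}
Here $\tilde C$ is the augmented integral chain complex of the order complex. The empty flag has degree $-1$ in $\tilde C$, and so degree $0$ in $C_{\tau,\Omega}$.

\begin{lemma}\label{filtration}
There is an increasing sequence of families, beginning with $\CM_h$, whose complexes exhaust $C$, with the following property. Each successive quotient is either acyclic or a direct sum of complexes $C_{\tau,\Omega}$, and each critical pair occurs once. In case (II) the families are invariant.
\end{lemma}

\begin{proof}
Let $D_i(g)=\{h_g\le t_i\}$, and put
$$\CQ_i(g)=\CM_h(g)\cup\{\sigma;\ \sigma\cap D_i(g)\ne\emptyset\},\qquad
\CP_i(g)=\CM_h(g)\cup\{\sigma;\ \bar\sigma\cap D_i(g)\ne\emptyset\}.$$
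Then $\CM_h=\CQ_0\subset\CP_0\subset\CQ_1\subset\CP_1\subset\cdots$, and the associated complexes exhaust $C$. We refine each step by adding the new cells one dimension at a time. A flag then contains at most one new cell. So the quotient complex is a direct sum over the new cell $\tau$ and the double coset $\Omega=J_\tau gJ_\tau$.

From $\CQ_i$ to $\CP_i$ we add cells in order of increasing dimension. Let $\tau$ be new for $g$. Then $D_i(g)$ meets $\bar\tau$ but not $\tau$. Being nonempty, it meets every cell of $\CM_h(g)$. So the proper faces of $\tau$ already present form the poset
$$\Delta=\{\sigma<\tau;\ \bar\sigma\cap D_i(g)\neq\emptyset\},$$
which depends only on $\Omega$. By convexity, each $\sigma\in\Delta\cup\{\tau\}$ has a largest face $c(\sigma)$ that meets $D_i(g)$. The map $c$ preserves the order and takes values in $\Delta$, and $\sigma\ge c(\sigma)\le c(\tau)$. Hence $\Delta$ is contractible. The summand for $(\tau,\Omega)$ is the tensor product of $\tilde C_{*-1}(\Delta)$ with the complex formed by the flags that start at $\tau$. It is therefore acyclic.

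From $\CP_{i-1}$ to $\CQ_i$ we add cells in order of decreasing dimension. A cell $\tau$ is new for $g$ exactly when $(\tau,\Omega)$ is critical with $t=t_i$. No proper face of $\tau$ is present yet, since $h_g\ge t_i>\min h_g$ on $\bar\tau$. The cells $\sigma>\tau$ that are present are those that meet $D_i(g)$. A flag $\tau<\sigma_1<\dots<\sigma_k$ contributes $e_{\sigma_k}C^\infty(\Omega)$. This is the sum of the $\eta C^\infty(\Omega)$ for which $\eta e_{\sigma_j}=\eta$ for all $j$. Thus the summand is $C_{\tau,\Omega}$.
\end{proof}

\begin{lemma}\label{convex}
Let $(\tau,\Omega)$ be critical and $\eta\in E_\tau$. If some cell of $\Delta_\eta$ meets $\{h_g<t\}$, then $\Delta_\eta$ is contractible.
\end{lemma}

\begin{proof}
Choose $x\in\tau$ with $h_g(x)=t$, and an open ball $B\subset\st(\tau)$ centered at $x$. Put
$$X=\{z\in B;\ h_g(z)\le t,\ \eta e_z=\eta\}.$$
If $z,z'\in X$ and $w\in[z,z']$, then $\eta=\eta e_ze_{z'}=\eta e_ze_we_{z'}=\eta e_w$ by \S\ref{cells} (a). So $X$ is convex.

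If $z$ lies in a cell $\sigma>\tau$, then $(x,z]\subset\sigma$. Hence the cells that meet $X-\tau$ are exactly those of $\Delta_\eta$. For the same reason, the hypothesis gives $y\in X$ with $h_g(y)<t$. For $z\in X-\tau$ we have $h_g<t$ on $(z,y]$, so this segment avoids $\tau$. Thus $X-\tau$ is star-shaped about $y$, and hence contractible.

Give $\Delta_\eta$ the topology whose open sets are the upward closed subsets, and consider the map $X-\tau\to\Delta_\eta$ that sends a point to its cell. The preimage of $\{\sigma';\ \sigma'\ge\sigma\}$ is $X\cap\st(\sigma)$. It is open in $X-\tau$ and star-shaped about any point of $X\cap\sigma$. By McCord's theorems \cite{Mc}, a continuous map to a finite poset is a weak equivalence if these preimages are contractible, and a finite poset is weakly equivalent to its order complex.
\end{proof}

\subsection{Proof of Theorem \ref{morse} (1)} We use case (I) and write $h=h_g$. Whether $(\tau,\Omega)$ is critical depends only on $\tau$. Balls in $\sB$ are strictly convex. So a critical cell $\tau$ has a unique point $x_\tau$ with $h(x_\tau)=t$, and a cell $\sigma>\tau$ that meets $\{h\le t\}$ also meets $\{h<t\}$. By Lemma \ref{convex}, each $\Delta_\eta$ is empty or contractible. Let $\epsilon_\tau$ be the sum of the $\eta$ for which it is empty. Then

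(a) $\epsilon_\tau e_y=e_y\epsilon_\tau=0$ for all $y\in\st(\tau)$ with $h(y)<h(x_\tau)$.

For the cell $\tau$ that contains $x_0$, put $\epsilon_\tau=e_\tau$ and $x_\tau=x_0$. By Lemma \ref{filtration}, $C$ has homology only in degree $0$, and $\bigoplus_\tau\epsilon_\tau H_R\to H_0(C)$ is bijective.

Let $\tau\ne\tau'$ with $h(x_{\tau'})\le h(x_\tau)$. A point $y\in(x_\tau,x_{\tau'})$ close to $x_\tau$ satisfies the conditions in (a). Hence $\epsilon_\tau e_{\tau'}=\epsilon_\tau e_\tau e_ye_{\tau'}=0$, and likewise $e_{\tau'}\epsilon_\tau=0$. So the $\epsilon_\tau$ are orthogonal idempotents, and $H_0(C)=\bigoplus_\tau\epsilon_\tau H_R=H_R^r$.

We next show the following, by an argument similar to one in \cite{BKV}.

(b) For $f\in H_R$, we have $\epsilon_\tau f=0$ for all but finitely many $\tau$.

Let $f$ be left invariant under $G_{x_0,s}$, and let $x=x_\tau$. After conjugation, $x$ and $x_0$ lie in $\sA$ and $x_0-x$ is dominant. If $x_0-x$ has a nonzero central component $\xi$, then (a) applies to $y=x+\varepsilon\xi$ for small $\varepsilon>0$. As $e_y=e_x$, we get $\epsilon_\tau=0$.

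Suppose that $\langle a,x_0-x\rangle>s$ for a simple root $a$. Let $\xi$ be the corresponding fundamental coweight. Its inner product with $x_0-x$ is positive, so (a) again applies to $y=x+\varepsilon\xi$. Every root of $N_\xi$ is larger than $s$ on $x_0-y$. By \S\ref{MP} (b), $K_y\cap N_\xi\subset G_{x_0,s}$ and $K_y\cap P_{-\xi}\subset K_x$. Thus $\epsilon_\tau f=\epsilon_\tau e_yf=0$. The remaining points $x_\tau$ lie in a bounded set, which proves (b).

So $f\mapsto\sum_\tau\epsilon_\tau f$ is a projection of $H_R$ onto $H_R^r$. The anti-involution induced by $g\mapsto g^{-1}$ fixes the $e_x$ and the $\epsilon_\tau$, so we also have $H_R^r=\sum_\tau H_R\epsilon_\tau$. The kernel of the projection is therefore $\{f;\ H_R^rf=0\}$, which is a two-sided ideal. \qed

\subsection{Proof of Theorem \ref{morse} (2)} We use case (II). By part (1), it suffices to show that $H_*(G,-)$ vanishes on each successive quotient in Lemma \ref{filtration}. A quotient of the second kind is a sum of complexes $\ind_{G_\tau}^G\bigoplus_\Omega C_{\tau,\Omega}$, where $G_\tau$ is the stabilizer of $\tau$. By \S\ref{homology} (b) and (c), it suffices to show that the $K_\tau$-coinvariants of each $C_{\tau,\Omega}$ are acyclic. The group $K_\tau$ acts trivially on $\Delta_\eta$ and preserves $\eta C^\infty(\Omega)$, so we may treat each $\eta$ separately.

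Let $g\in\Omega$ and $x\in\tau$ with $d_g(x)=t$. Choose $y\in(x,gx)$ in $\st(\tau)$. Then
$$d_g(y)\le d(y,gx)+d(gx,gy)=t.$$
If equality held, then $\bigcup_n[g^nx,g^{n+1}x]$ would be a local geodesic, hence an axis of $g$. This contradicts $x\notin\Min(g)$. So $d_g(y)<t$.

If $\eta e_y=\eta$, then the summand for $\eta$ is contractible by Lemma \ref{convex}.

Suppose that $\eta e_y=0$. The module $\eta C^\infty(\Omega)$ is spanned by the elements $\eta g'$ with $g'\in\Omega$. Since $J_\tau$ fixes $x$ and $y$, we have $y\in[x,g'x]$. The average of the $K_\tau$-conjugates of $\eta g'$ is
$$\eta g'e_x=\eta e_xe_{g'x}g'=\eta e_xe_ye_{g'x}g'=\eta e_ye_{g'x}g'=0.$$
So the summand for $\eta$ has zero coinvariants. \qed

\section{The map $\bar i_v$ at bounded depth}\label{s4}

By Theorem \ref{morse} (1), $HH_*^r(G)$ is a direct summand of $HH_*(G)$. We can now prove the main statement.

\begin{theorem}\label{depth}
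Let $r>0$ and $i\ge0$.

(1) We have $HH_i^r(G)=\bigoplus_{v\in V_+}HH_i^r(G;v)$. If $R$ is noetherian, each summand is finitely generated.

(2) For $v\in V$ and $M=M_v$, we have $\bar i_v(HH_i^r(M;v))=HH_i^r(G;\bar v)$.
\end{theorem}

\begin{proof}
(1) For a flag $\us=(\sigma_0<\dots<\sigma_k)$, let $Y_\us$ be the set of $g\in G(\bar v)$ such that every $\sigma_j$ meets $\Min(g)$. It is a union of $J_{\sigma_0}$-double cosets by \S\ref{newton} (b), and it is compact since the action on $\sB$ is proper. Put $K=K_{\sigma_k}$ and $E_\us=e_KC^\infty(Y_\us)$. The $E_\us$ form a subcomplex $C(G;\bar v)$ of $C(\CM)$, whose augmentation lands in $C_c^\infty(G(\bar v))$, and $C(\CM)$ is the direct sum of these subcomplexes. Theorem \ref{morse} (2) now gives the decomposition, and shows that
\[\tag{a}H_*(G,C(G;\bar v))\xrightarrow{\ \sim\ }HH_*^r(G;\bar v).\]

By \S\ref{homology}, the left side is the abutment of a spectral sequence with
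$$E^1_{k,j}=\bigoplus_{\us}H_j\bigl(G_\us/K,\ R[K\backslash Y_\us/K]\bigr).$$
Here $\us$ runs over the finitely many orbits of flags with $k+1$ cells, and $G_\us$ is the stabilizer. The groups $G_\us/K$ and the sets $K\backslash Y_\us/K$ are finite. This gives the finite generation.

(2) A cell that meets $\sB_M$ is contained in it, and these cells form a decomposition of $\sB_M$ as in \S\ref{cells}. We use it to define $C(M;v)$. By Theorem \ref{map} (1) and Lemma \ref{conj} (1), the $G$-space $\{(\us,g);\ g\in Y_\us\}$ is induced from the corresponding $M$-space.

For $g=hmh^{-1}$ with $m\in M(v)$, put $M_g=hMh^{-1}$. This depends only on $g$. We obtain
$$\ind_M^GC(M;v)=\bigoplus_\us E'_\us,$$
where $E'_\us$ consists of the locally constant functions on $Y_\us$ that are constant on $(K\cap M_g)g$ for each $g\in Y_\us$. Clearly $E_\us\subset E'_\us$. These inclusions give a map of complexes
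\[\tag{b}C(G;\bar v)\hookrightarrow\ind_M^GC(M;v),\]
lying over the identification $C_c^\infty(G(\bar v))=\ind_M^GC_c^\infty(M(v))$.

Let $f\in E'_\us$ be invariant under conjugation by $K$, and let $g\in Y_\us$. We have $K=G_{x,r+}$ for some $x\in\sigma_k\cap\Min(g)$. By Lemma \ref{conj} (2), $f$ is constant on $KgK$. Hence $f\in E_\us$. It follows that $(E'_\us/E_\us)^K=0$, so $H_*(G_\us,E'_\us/E_\us)=0$. Therefore (b) induces an isomorphism on $H_*(G,-)$. The statement now follows from (a), for $G$ and for $M$, and the naturality of Shapiro's lemma.
\end{proof}

\begin{corollary}\label{level}
Let $n\ge1$. Then $HH_i(H_R(G,\CI_n))$ is a direct summand of $HH_i(G)$ and is the sum of its Newton components. For $M=M_v$, the map $\bar i_v$ identifies its $\bar v$-component with the $v$-component of $HH_i(H_R(M,M\cap\CI_n))$.
\end{corollary}

\begin{proof}
Choose $0<r<n$ with $G_{b,r+}=\CI_n$. If $x$ lies in the closure of the alcove of $b$, then $\psi(b)\ge n$ implies $\psi(x)\ge n$, so $\CI_n\subset K_x$. Hence $H_R^r=H_Re_{\CI_n}H_R$, and this algebra is Morita equivalent to $H_R(G,\CI_n)$. The same argument, with the same $r$, applies to $M$ and $M\cap\CI_n=M_{b,n}$.
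\end{proof}

\section{Freeness of the cocenter}\label{s5}

Write $\bar H^r(G;v)$ for $HH_0^r(G;v)$ when $R=\Zp$.

\begin{theorem}\label{free}
Each $\bar H^r(G;v)$ is a free $\Zp$-module of finite rank. The modules $\bar H(G;v)$ and $\bar H$, and the cocenter of each $H(G,\CI_n)$, are free.
\end{theorem}

\subsection{}\label{T} Fix a prime $\ell\ne p$. Let $k=\overline{\mathbb F}_\ell$, and let $\CO$ be its ring of Witt vectors. We consider the following property of an $\CO$-module $E$.

($*$) An element of $E$ that is killed by all linear forms $E\to\CO$ lies in $\ell E$.

It passes to direct sums and direct summands, and it fails for a nonzero cyclic torsion module.

We need the finiteness theorem of \cite[Theorem 1.2]{DHKM}.

\begin{theorem}\label{dhkm}
Let $L$ be the group of $F$-points of a connected reductive group, and $\Pi$ a finitely generated smooth representation of $L$ over $k$. Then the image $\mathfrak z$ of the Bernstein center of $L$ in $\End_L(\Pi)$ is a finitely generated $k$-algebra, and $\Pi^K$ is a finite $\mathfrak z$-module for every open compact subgroup $K$.
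\end{theorem}

The next lemma and its proof are due to He \cite[\S2.2]{He3}.

\begin{lemma}\label{sep}
Let $B$ be a unital $k$-algebra that is a finite module over a finitely generated central subalgebra $\mathfrak z$. If a linear combination $f$ of idempotents has trace zero on all simple $B$-modules, then $f\in[B,B]$.
\end{lemma}

\begin{proof}
If $B$ is finite dimensional, then every idempotent is a sum of primitive ones, and the conjugacy classes of primitive idempotents are dual to the simple modules under the trace pairing. This proves the lemma in that case. In general, apply it to $B/\mathfrak m^nB$ for a maximal ideal $\mathfrak m$ of $\mathfrak z$. The class of $f$ in the finite $\mathfrak z$-module $\bar B=B/[B,B]$ then lies in $\mathfrak m^n\bar B$ for all $\mathfrak m$ and $n$. It is zero by Krull's intersection theorem.
\end{proof}

\subsection{} Let $A_G$ be the maximal split central torus, $\Xi=\{\lambda(\varpi);\ \lambda\in X_*(A_G)\}$ and $\Gamma=G/\Xi$. Let $\Gamma^c$ be the set of compact elements of $\Gamma$. Its preimage in $G$ is the union of the strata with central Newton point, so $\Gamma^c$ is open and closed.

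Call $u\in\Gamma^c$ \emph{$\ell$-regular} if the closed subgroup that it generates has pro-order prime to $\ell$. Each $\gamma\in\Gamma^c$ is uniquely a product $su=us$, with $s$ of finite $\ell$-power order and $u$ $\ell$-regular. Both factors lie in the closed subgroup generated by $\gamma$. Let $\Gamma_s$ be the centralizer of $s$, and $U_s$ the set of $\ell$-regular elements of $\Gamma_s$.

\begin{lemma}\label{section}
The map
$$\bigsqcup_s\Gamma\times^{\Gamma_s}U_s\to\Gamma^c,\qquad(h,u)\mapsto hsuh^{-1},$$
is a homeomorphism. Here $s$ runs over the conjugacy classes of elements of finite $\ell$-power order. Each $U_s$ is open and closed in $\Gamma_s$.
\end{lemma}

\begin{proof}
The map is a continuous bijection. Let $\gamma=su$. There are arbitrarily small open pro-$p$ subgroups $K$ normalized by $\gamma$. If $\gamma'=s'u'\in\gamma K$, then $s'\in sK$ and $u'\in uK$. By Sylow's theorem in $\langle s\rangle K$, the element $s'$ is $K$-conjugate to $s$. So $\gamma K$ is the image of $K\times u(K\cap\Gamma_s)$, and the map is open. In particular $U_1$ is open and closed in $\Gamma$, and $U_s=U_1\cap\Gamma_s$.
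\end{proof}

\begin{lemma}\label{finite}
The group $\Gamma_s$ is unimodular. For every open pro-$p$ subgroup $K$ of $\Gamma_s$, the algebra $H_k(\Gamma_s,K)$ satisfies the hypothesis of Lemma \ref{sep}.
\end{lemma}

\begin{proof}
Lift $s$ to $\tilde s\in G$. Some power $\tilde s^{\ell^n}$ is central, so $\tilde s$ is semisimple. If $g\tilde sg^{-1}=z\tilde s$ with $z\in\Xi$, then $z^{\ell^n}=1$, so $z=1$. Hence $\Gamma_s=Z_G(\tilde s)/\Xi$. The identity component of the centralizer of $\tilde s$ in $\BG$ is a connected reductive $F$-group. Its group of points $L$ is open, normal and of finite index in $Z_G(\tilde s)$. Thus $\Gamma_s$ is unimodular.

Apply Theorem \ref{dhkm} to the representation $\Pi=k[\Gamma_s/K]$ of $L$. The finite group $Z_G(\tilde s)/L$ acts on $\mathfrak z$ by conjugation. By Noether's theorem, the ring of invariants $\mathfrak z'$ is finitely generated and $\mathfrak z$ is finite over it. The ring $\mathfrak z'$ lies in the center of $\End_{\Gamma_s}(\Pi)$, and $\End_{\Gamma_s}(\Pi)\cong\Pi^K$ is a finite $\mathfrak z'$-module. This endomorphism algebra is the opposite of $H_k(\Gamma_s,K)$.
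\end{proof}

\begin{proposition}\label{brauer}
The module of coinvariants $E_s=C_c^\infty(U_s,\CO)_{\Gamma_s}$ has property $(*)$.
\end{proposition}

\begin{proof}
The set $U_s$ is the union of the open compact subgroups $J\subset\Gamma_s$ of pro-order prime to $\ell$. The group algebra over $\CO$ of a finite quotient of $J$ is a product of matrix algebras over $\CO$. Hence $E_s$ is spanned by the classes of idempotents supported on such subgroups.

Let $\pi$ be an irreducible smooth representation of $\Gamma_s$ over $k$. For $K$ open and pro-$p$, the space $\pi^K$ is zero or a simple $H_k(\Gamma_s,K)$-module. So $\pi$ is admissible by Lemma \ref{finite}. For each $J$, the representation $\pi|_J$ lifts, uniquely up to isomorphism, to a smooth representation over $\CO$ in which the invariants of open subgroups are free of finite rank. The character of the lift is an $\CO$-valued distribution on $J$. By uniqueness, these distributions agree on intersections and are compatible with conjugation. They glue to a linear form $\beta_\pi:E_s\to\CO$, whose reduction modulo $\ell$ is the character of $\pi$.

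Suppose that $f\in E_s$ is killed by all the $\beta_\pi$. Its reduction is represented by a linear combination of idempotents in some $H_k(\Gamma_s,K)$. Every simple module of this algebra is of the form $\pi^K$. By Lemmas \ref{sep} and \ref{finite}, the reduction of $f$ vanishes in $C_c^\infty(\Gamma_s,k)_{\Gamma_s}$. Since $U_s$ is open and closed, $E_s/\ell E_s$ is a direct summand of this space. So $f\in\ell E_s$.
\end{proof}

\subsection{Proof of Theorem \ref{free}} By Theorems \ref{morse} (1) and \ref{depth} (1), each $\bar H^r(G;v)$ is a finitely generated direct summand of $\bar H$. The module $\bar H(G;v)$ is the increasing union of these summands for $r=1,2,\dots$. It is therefore a direct sum of cyclic modules. In view of Corollary \ref{level}, all the assertions follow if $\bar H(G;v)\otimes\CO$ has property $(*)$ for every $\ell\ne p$.

By Theorem \ref{map} we may replace $G$ by $M_v$, and so assume that $v$ is central. Multiplication by $\lambda(\varpi)\in\Xi$ shifts Newton points by $\lambda$. Hence $G(v)$ maps homeomorphically onto an open and closed invariant subset of $\Gamma^c$, and $\bar H(G;v)\otimes\CO$ is a direct summand of $C_c^\infty(\Gamma^c,\CO)_\Gamma$. By Lemma \ref{section} and Shapiro's lemma, this module is $\bigoplus_sE_s$. Proposition \ref{brauer} completes the proof. \qed

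\section{Induction on the whole cocenter}\label{s6}

\subsection{}\label{cat} The spectral density theorem says that an element of $\bar H_\BC$ with trace zero on all irreducible complex representations is zero. See \cite{Ka}, and \cite{HL} for arbitrary $F$. By Theorem \ref{free}, the same is true of $\bar H$.

The module $\bar H$ is the cocenter of the category of finitely generated projective smooth representations over $\Zp$ (compare \cite[\S1]{Da1}). It is spanned by the classes of pairs $(Q,u)$ with $u\in\End_G(Q)$. The trace of such a class on $\pi$ is the trace of $u$ on $\mathrm{Hom}_G(Q,\pi)$.

Let $P=MN$ be a parabolic subgroup. By \cite[Corollaries 1.3 and 1.5]{DHKM}, the unnormalized Jacquet functor $\pi\mapsto\pi_N$ over $\Zp$ has a left adjoint. This adjoint is a twist of induction from the opposite parabolic subgroup, and it preserves finitely generated projectives. It induces $\bar i_P:\bar H(M)\to\bar H$, and
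\[\tag{a}\Tr^G(\bar i_P(f),\pi)=\Tr^M(f,\pi_N)\]
for all complex representations $\pi$ of finite length. By density, (a) determines $\bar i_P(f)$. In particular these maps are transitive.

\begin{theorem}\label{whole}
Let $P=MN$ be semistandard and $v\in V$.

(1) If $P=P_v$, then $\bar i_P=\bar i_v$ on $\bar H(M;v)$.

(2) We have $\bar i_P(\bar H(M;v))\subset\sum_L\bar H(G;\overline{v_L})$, where $L$ runs over the semistandard Levi subgroups.

(3) If $N\subset P_v$, then $\bar i_P(\bar H(M;v))\subset\bar H(G;\bar v)$.
\end{theorem}

\begin{proof}
(1) We must check \S\ref{cat} (a) for $\bar i_v$. This is \cite[Theorem B]{He2}, and Casselman's argument \cite{Ca} gives it directly. In the notation of Lemma \ref{conj}, Jacquet's lemma says that $\pi^K\to(\pi_N)^{K_M}$ is onto. This map intertwines $e_Km$ with $m$. On $\pi^K$ we have $(e_Km)^j=m^je_{m^{-j}(K\cap N)m^j}$, so $e_Km$ is nilpotent on the kernel. Thus $\Tr(me_K,\pi)=\Tr(me_{K_M},\pi_N)$, and we conclude by \S\ref{pfmap} (a).

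(2) By Theorem \ref{free} we may work over $\BC$. We may also use normalized functors, since twisting by a modulus character acts on each Newton component by a scalar.

Let $\bar r_L$ be the map adjoint to induction from a parabolic subgroup $LU$. By van Dijk's formula \cite{vD}, the value of $\bar r_L(f)$ at $l$ is an integral of $f$ over conjugates of the elements $lu$ with $u\in U$. The element $lu$ has conjugates converging to $l$, so it lies in the same Newton stratum of $G$ as $l$. Hence

(a) $\bar r_L$ maps $\bar H_\BC(G;v)$ into $\sum_{w\in W_0}\bar H_\BC(L;wv)$.

An unramified character of $G$ acts on $\bar H_\BC(G;u)$ by a scalar that depends only on $u_G$, and these scalars determine $u_G$. As $\bar i_P$ commutes with such twists,

(b) $\bar i_P$ maps $\bar H_\BC(M;v)$ into the sum of the $\bar H_\BC(G;u)$ with $u_G=v_G$.

By density, the geometric lemma \cite{BZ} gives
$$\bar r_L\circ\bar i_P=\sum_{w\in W_L\backslash W_0/W_M}\bar i^{\,L}_{L\cap{}^wP}\circ w\circ\bar r^{\,M}_{M\cap{}^{w^{-1}}L}.$$
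We apply (a) in $M$ and (b) in $L$, and get

(c) The term for $w$ maps $\bar H_\BC(M;v)$ into the sum of the $\bar H_\BC(L;u)$ such that $u_L=(ww'v)_L$ for some $w'\in W_M$.

Now let $f\in\bar H_\BC(M;v)$, and suppose that $\bar i_P(f)$ has a nonzero component $h\in\bar H_\BC(G;u)$. Put $L=M_u$. By (1) and Theorem \ref{map}, $h=\bar i_{P_u}(f')$ with $0\ne f'\in\bar H_\BC(L;u)$. Comparing lengths, we see that $(wu)_L=u$ forces $wu=u$, that is, $w\in W_L$. So (c), applied to $f'$, shows that the $u$-component of $\bar r_L(h)$ is $f'$. By (a), this is also the $u$-component of $\bar r_L\bar i_P(f)$. Now (c), applied to $f$, gives $u=(wv)_L$ for some $w\in W_0$. Thus $u$ is conjugate to $v_{L'}$ with $L'={}^{w^{-1}}L$.

(3) If $v$ is central in $G$, this follows from (2). In general put $M'=M\cap M_v$. By (1) and Theorem \ref{map} for $M$, we have $\bar H(M;v)=\bar i^{\,M}_{M\cap P_v}(\bar H(M';v))$. The parabolic subgroup $P'=(M\cap P_v)N$ has Levi factor $M'$ and lies in $P_v$. By transitivity,
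$$\bar i_P\circ\bar i^{\,M}_{M\cap P_v}=\bar i_{P'}=\bar i_{P_v}\circ\bar i^{\,M_v}_{P'\cap M_v}.$$
Since $v$ is central in $M_v$, the last map sends $\bar H(M';v)$ into $\bar H(M_v;v)$. We conclude by (1).
\end{proof}

\begin{example}\label{sl2}
Let $G=SL_2(F)$, let $P=MN$ be a Borel subgroup, and let $\lambda$ be the coroot with $P=P_\lambda$. Let $e\in H_\BC(M)$ be the idempotent of the maximal compact subgroup of $M$, and put $f_\pm=\lambda(\varpi)^{\pm1}e$. With normalized functors, $\bar i_P(f_+)$ and $\bar i_P(f_-)$ have the same trace on every principal series, and different traces on the trivial representation. Their difference is thus a nonzero element of $\ker\bar r_M$. The proof of (2) shows that $\bar r_M$ is injective on $\bar H_\BC(G;\lambda)$. So $\bar i_P(f_-)$ does not lie in this component, and by (2) it has a nonzero component in $\bar H_\BC(G;0)$.
\end{example}

\end{document}
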